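\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\SU}{{\mathrm{SU}(2)}}
\newcommand{\SO}{{\mathrm{SO}(3)}}
\newcommand{\SL}{{\mathrm{SL}_2(\C)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\hiota}{\widehat{\iota}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\nclosure}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[The trace--free slice as a $2$--fold branched cover]
{On the slice of trace--free $\SL$-characters as a $2$--fold branched cover: a short proof}
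\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $K$ be a knot in $S^3$ and $B_2$ its $2$--fold branched cover.
  Nagasato and Yamaguchi proved that the trace--free $\SL$-characters
  of the knot group doubly cover the characters of $\pi_1(B_2)$ fixed
  by the covering involution, with ramification exactly at the
  metabelian characters. We prove this from two identities for
  $2\times 2$ matrices. One produces the image of the meridian by an
  explicit formula, and the other determines all the fibers at once.
  We also recover their results on binary dihedral representations,
  surjectivity and $n$--fold covers, and treat knots in integral
  homology spheres.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the theorem of F.~Nagasato and
Y.~Yamaguchi~\cite{NY} which compares the characters of a knot exterior
$E_K$ with those of the $2$--fold branched cover $B_2$. They defined a
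map $\hPhi$ from the slice $S_0(E_K)$ of $\SL$-characters vanishing on a
meridian to the character variety $X(B_2)$. Their theorem says that its
image is the fixed point set of the covering involution $\tau$, that its
fibers are the orbits of a sign involution $\hiota$, and that the
one--point fibers are the metabelian characters.

Trace--free representations were used by X.-S.~Lin~\cite{Lin} to express
the knot signature as an invariant of Casson type. For $\SU$, their
relation to branched covers was studied by O.~Collin and
N.~Saveliev~\cite{CollinSaveliev}. The proof for $\SL$ in~\cite{NY} uses
presentations coming from free Seifert surfaces, the theorem of Burde and
de~Rham, and a classification and count of metabelian representations.

Two other approaches are known. The first works with the index two
subgroup of the knot group or of its orbifold quotient. See P.~Poudel and
N.~Saveliev~\cite[Proposition~4.2]{PS} for $\SO$, M.~Hedden, C.~Herald and
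P.~Kirk~\cite{HHK} for $\SU$ and tangles, and C.~Cornwell~\cite{Cornwell}
for $\SL$; Cornwell notes that the step of extending from the subgroup
also occurs in work of T.~Mattman. For $\SL$-characters, this route needs
the theorem that an irreducible representation is determined by its
character. One then applies Schur's lemma, excludes a central image of
the meridian, and analyzes the fibers over reducible characters
separately. The second approach, due to Nagasato~\cite{Nagasato} and used
in~\cite{Cornwell}, derives defining equations for $S_0(E_K)$ from skein
theory and the equations of the character variety of a free group. Among
them are the hexagon relations, which express a product of two traces of
triples of meridians as a $3\times 3$ determinant.

Our proof rests on two formulas. Let $\sigma$ be the representation of
$\pi_1(B_2)$ attached to a trace--free representation, $\chi$ its
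character, $C$ the image of the meridian, and $f(a)=\tr(\sigma(a)C)$. Then
\[
  \sigma(a)^{-1}-\sigma(\tau a)=f(a)\,C,
  \qquad
  f(a)f(b)=\chi(ab^{-1})-\chi(a\,\tau b).
\]
The left side of the first formula involves only $\sigma$, so we use it
to \emph{define} $C$ when only $\sigma$ is given. The resulting matrix is
automatically trace--free, and this determines the image of $\hPhi$. The
second formula shows that $\chi$ determines $f$ up to one sign, and this
determines every fiber, whether $\chi$ is reducible or not. Thus we need
neither the determination of representations by characters, nor
equations for character varieties, nor any counting. The only fact about
knots that enters, beyond the definitions, is that the knot group is
generated by meridians.

Both formulas have antecedents. The first extends the Lie product $AB-BA$
of T.~J{\o}rgensen~\cite{Jorgensen}, which conjugates $A$ and $B$ to their
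inverses when it is invertible (see~\cite[Section~3.2]{Goldman}). Finding
such a matrix from linear trace conditions is an idea of W.~Magnus,
recalled and used in~\cite[Section~2]{Cornwell}. The second formula is a
case of the classical trace identity, and it takes over the role of the
hexagon relations. The theorem is not new; our contribution is its
reduction to these two formulas.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:maps} describes
trace--free representations in terms of $\pi_1(B_2)$, and
Section~\ref{sec:geometry} states and proves the theorem.
Section~\ref{sec:applications}, on which that proof does not depend,
treats binary dihedral representations, surjectivity, $n$--fold covers and
homology spheres.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notations}
Until Subsection~\ref{subsec:general}, $K$ is a knot in $S^3$. Put
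$G=\pi_1(E_K)$ and $N=[G,G]$. Fix a meridian $\mu$, and write
$[g]\in\Z$ for the homology class of $g\in G$, with $[\mu]=1$. Then
$G=N\rtimes\langle\mu\rangle$, and the $2$--fold cover of $E_K$ has group
$N\rtimes\langle\mu^2\rangle$. Filling this cover with a solid torus gives
$B_2$, so
\[
  \Gamma:=\pi_1(B_2)=(N\rtimes\langle\mu^2\rangle)/\nclosure{\mu^2}.
\]
We denote the quotient map by $g\mapsto\bar g$. \emph{Its restriction
$N\to\Gamma$ is onto.} The covering involution acts on $\Gamma$ by
$\tau\bar g=\overline{\mu g\mu^{-1}}$, and $\tau^2=\mathrm{id}$.

\subsection{Review on matrices and characters}
The adjugate of a $2\times2$ matrix satisfies $Y+\adj Y=(\tr Y)\I$. For
$X,Y\in\SL$ this gives $\tr Y^{-1}=\tr Y$ and
\begin{equation}\label{eq:trace}
  \tr X\,\tr Y=\tr(XY^{-1})+\tr(XY).
\end{equation}
It also shows that $Y\in\SL$ is trace--free if and only if $Y^2=-\I$. If
$A\in\SL$ and $C$ is any trace--free matrix, possibly singular, then
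$\adj(CA)=\adj A\,\adj C=-A^{-1}C$. Hence
\begin{equation}\label{eq:adj}
  CA-A^{-1}C=\tr(AC)\,\I.
\end{equation}

We write $R(M)$ for the set of representations $\pi_1(M)\to\SL$ and
$X(M)$ for the set of their characters $\chi_\rho=\tr\rho$. A
representation is \emph{reducible} if it has an invariant line,
\emph{abelian} if its image is abelian, and \emph{metabelian} if the image
of the commutator subgroup is abelian. A character is given one of these
names when some representation with that character has the property.
Commuting matrices have a common eigenvector, and erasing the
off--diagonal entry of a triangular representation leaves a
representation with the same character. So the reducible characters, the
abelian characters and the characters of diagonal representations form
one set $X^{\mathrm{ab}}(M)$. Its complement is denoted by
$X^{\mathrm{irr}}(M)$.

Let $X(B_2)^\tau=\{\chi\in X(B_2)\mid\chi\circ\tau=\chi\}$. We call
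$\sigma\in R(B_2)$ \emph{$\tau$-equivariant} if $\sigma\circ\tau$ is
conjugate to $\sigma$ in $\SL$. Finally, put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Conjugation by $J$ inverts every diagonal element of $\SL$.

\section{The map between representation spaces}\label{sec:maps}
Let $R_0(E_K)=\{\rho\in R(E_K)\mid\tr\rho(\mu)=0\}$, and let $S_0(E_K)$ be
the corresponding set of characters. Following~\cite{NY}, define
$\Phi\colon R_0(E_K)\to R(B_2)$ and an involution $\iota$ of $R_0(E_K)$ by
\[
  \Phi(\rho)(\bar g)=(-1)^{[g]/2}\rho(g)\quad([g]\text{ even}),
  \qquad
  \iota(\rho)(g)=(-1)^{[g]}\rho(g).
\]
The first is well defined because $\rho(\mu)^2=-\I$. The induced maps on
characters are $\hPhi$ and $\hiota$.

\begin{definition}
  A pair $(\sigma,C)\in R(B_2)\times\SL$ is \emph{admissible} if
  $\tr C=0$ and
  \begin{equation}\label{eq:pair}
    C\sigma(b)=\sigma(\tau b)\,C\qquad\text{for all }b\in\Gamma.
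  \end{equation}
\end{definition}

\begin{lemma}\label{lem:pairs}
  The map $\rho\mapsto(\Phi(\rho),\rho(\mu))$ is a bijection from
  $R_0(E_K)$ to the set of admissible pairs. Its inverse is given by
  \begin{equation}\label{eq:rho}
    \rho(x\mu^k)=\sigma(\bar x)\,C^k\qquad(x\in N,\ k\in\Z).
  \end{equation}
\end{lemma}
\begin{proof}
  Since $N\to\Gamma$ is onto, $\Phi(\rho)=\sigma$ means just that
  $\rho(x)=\sigma(\bar x)$ for $x\in N$. Equation~\eqref{eq:pair} is
  exactly the condition for~\eqref{eq:rho} to be a homomorphism on
  $N\rtimes\langle\mu\rangle$.
\end{proof}

Next we recall the classical generators of $\Gamma$. Set
$T=\{t\in\Gamma\mid\tau t=t^{-1}\}$.

\begin{lemma}\label{lem:generators}
  If $G$ is generated by $\mu$ and $r$ conjugates of $\mu$, then $\Gamma$
  is generated by $r$ elements of $T$. In particular, $T$ generates
  $\Gamma$.
\end{lemma}
\begin{proof}
  Write the conjugates as $y_j\mu y_j^{-1}=x_j\mu$ with $x_j,y_j\in N$.
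  Then $\bar x_j=\bar y_j(\tau\bar y_j)^{-1}$ lies in $T$. The elements
  $\mu^kx_j\mu^{-k}$ generate $N$, and their images in $\Gamma$ are
  $\bar x_j^{\pm1}$. For the last assertion, take Wirtinger generators.
\end{proof}

\begin{lemma}\label{lem:abelian}
  A representation $\sigma\in R(B_2)$ is abelian if and only if
  $\sigma(\tau a)=\sigma(a)^{-1}$ for all $a\in\Gamma$.
\end{lemma}
\begin{proof}
  If $\sigma$ is abelian, the two sides are homomorphisms which agree on
  $T$. Conversely, the equation makes inversion a homomorphism of
  $\sigma(\Gamma)$, so this group is abelian.
\end{proof}

\section{On the geometry of the map $\hPhi$}\label{sec:geometry}
We now prove the main theorem of~\cite{NY}, together with their
description of the branch locus (Theorem~6.3 and Proposition~6.5 in the
arXiv version).

\begin{theorem}[Nagasato--Yamaguchi]\label{thm:main}
  Let $K$ be a knot in $S^3$.
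  \begin{enumerate}
  \item $\hPhi(S_0(E_K))=X(B_2)^\tau
    =\{\chi_\sigma\mid\sigma\in R(B_2)\text{ is $\tau$-equivariant}\}$.
  \item The fibers of $\hPhi$ over its image are the orbits of $\hiota$.
    Thus $\hPhi$ is one--to--one on the fixed point set
    $S_0(E_K)^{\hiota}$ and two--to--one on its complement.
  \item The set $S_0(E_K)^{\hiota}$ consists of the metabelian characters
    in $S_0(E_K)$. It is the preimage of $X^{\mathrm{ab}}(B_2)$ and is
    mapped bijectively onto $X^{\mathrm{ab}}(B_2)$.
  \end{enumerate}
\end{theorem}

We treat the image, the fibers and the branch locus in turn.

\begin{proposition}\label{prop:image}
  Every $\chi\in X(B_2)^\tau$ equals $\chi_\sigma$ for some admissible
  pair $(\sigma,C)$.
\end{proposition}
\begin{proof}
  If $\chi$ is reducible, choose $\sigma$ diagonal. Then $(\sigma,J)$ is
  admissible by Lemma~\ref{lem:abelian}.

  Otherwise $\chi=\chi_\sigma$ with $\sigma$ irreducible, hence not
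  abelian. By Lemma~\ref{lem:abelian} there is $a\in\Gamma$ with
  \[
    C:=\sigma(a)^{-1}-\sigma(\tau a)\neq0.
  \]
  For $t\in T$ we have $\tau(t\,\tau a)=t^{-1}a$, which is conjugate to
  the inverse of $ta^{-1}$. Since $\chi\circ\tau=\chi$,
  \[
    \tr(\sigma(t)C)=\chi(ta^{-1})-\chi(t\,\tau a)
    =\chi(ta^{-1})-\chi(t^{-1}a)=0.
  \]
  The case $t=1$ gives $\tr C=0$.

  Now~\eqref{eq:adj} gives $C\sigma(t)=\sigma(t)^{-1}C=\sigma(\tau t)C$.
  So~\eqref{eq:pair} holds on a generating set, and hence on $\Gamma$. It
  follows that $\ker C$ is $\sigma$-invariant. As $\sigma$ is irreducible
  and $C\neq0$, the matrix $C$ is invertible, and we rescale it to have
  determinant one.
\end{proof}

Let $\rho\in R_0(E_K)$ correspond to $(\sigma,C)$. Put $\chi=\chi_\sigma$
and $f(a)=\tr(\sigma(a)C)$ for $a\in\Gamma$. By~\eqref{eq:rho} and
$C^2=-\I$,
\[
  \chi_\rho(x\mu^{2k})=(-1)^k\chi(\bar x),\qquad
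  \chi_\rho(x\mu^{2k+1})=(-1)^kf(\bar x)\qquad(x\in N).
\]
We may therefore identify $\chi_\rho$ with the pair of functions
$(\chi,f)$, and then
\[
  \hPhi(\chi,f)=\chi,\qquad\hiota(\chi,f)=(\chi,-f).
\]
Take $X=\sigma(a)C$ and $Y=\sigma(b)C$ in~\eqref{eq:trace}. Since
$XY^{-1}=\sigma(ab^{-1})$ and $XY=\sigma(a\,\tau b)C^2=-\sigma(a\,\tau b)$,
we obtain
\begin{equation}\label{eq:key}
  f(a)f(b)=\chi(ab^{-1})-\chi(a\,\tau b).
\end{equation}

\begin{proposition}\label{prop:fibers}
  If $(\chi,f)$ and $(\chi,f')$ lie in $S_0(E_K)$, then $f'=f$ or $f'=-f$.
\end{proposition}
\begin{proof}
  By~\eqref{eq:key}, $f'(a)f'(b)=f(a)f(b)$ for all $a,b$. If $f=0$, taking
  $b=a$ gives $f'=0$. Otherwise fix $a$ with $f(a)\neq0$. Taking $b=a$
  gives $f'(a)=\epsilon f(a)$ with $\epsilon=\pm1$, and then
  $f'(b)=\epsilon f(b)$ for every $b$.
\end{proof}

\begin{proposition}\label{prop:branch}
  For $\rho\in R_0(E_K)$ with $\chi_\rho=(\chi,f)$, the following are
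  equivalent: {\rm(a)} $f=0$; {\rm(b)} $\rho$ is metabelian; {\rm(c)}
  $\chi$ is abelian.
\end{proposition}
\begin{proof}
  Since $\rho(N)=\sigma(\Gamma)$, condition (b) says that $\sigma$ is
  abelian, and so it implies (c). If (c) holds, Lemma~\ref{lem:abelian}
  applied to an abelian representation with character $\chi$ gives
  $\chi(a\,\tau a)=2$. Then $f(a)^2=0$ by~\eqref{eq:key}, which is (a). If
  (a) holds, \eqref{eq:pair} and~\eqref{eq:adj} give
  $\sigma(\tau a)C=C\sigma(a)=\sigma(a)^{-1}C$, and (b) follows from
  Lemma~\ref{lem:abelian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:pairs} and Proposition~\ref{prop:image},
  \[
    \hPhi(S_0(E_K))\subset
    \{\chi_\sigma\mid\sigma\text{ is $\tau$-equivariant}\}
    \subset X(B_2)^\tau\subset\hPhi(S_0(E_K)).
  \]
  This is (1), and (2) is Proposition~\ref{prop:fibers}. Since
  $X^{\mathrm{ab}}(B_2)\subset X(B_2)^\tau$ by Lemma~\ref{lem:abelian},
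  part (3) follows from (1), (2) and Proposition~\ref{prop:branch}.
\end{proof}

\begin{remark}
  Formula~\eqref{eq:key} also gives local equations for the cover, in the
  usual algebraic structure whose coordinates are traces. The open sets
  $U_a=\{\chi\in X(B_2)^\tau\mid\chi(a\,\tau a)\neq2\}$ cover the
  complement of $X^{\mathrm{ab}}(B_2)$ in $X(B_2)^\tau$. The map
  $(\chi,f)\mapsto(\chi,f(a))$ is an isomorphism
  \[
    \hPhi^{-1}(U_a)\cong
    \{(\chi,z)\in U_a\times\C\mid z^2=2-\chi(a\,\tau a)\},
  \]
  with inverse given by $f(b)=(\chi(ab^{-1})-\chi(a\,\tau b))/z$. So $\hPhi$
  is an unbranched double cover away from the abelian characters.
\end{remark}

\section{Applications}\label{sec:applications}
In this section we derive the results that accompany the theorem
in~\cite{NY}. We use the linear independence of distinct homomorphisms
$\lambda$ from a group to $\C^*$. It shows that the function
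$\lambda+\lambda^{-1}$ determines the set $\{\lambda,\lambda^{-1}\}$.

\subsection{Binary dihedral representations}
A representation is \emph{binary dihedral} if its image lies in the group
generated by $J$ and the diagonal matrices of $\SU$. Recall that
$H_1(B_2;\Z)$ has finite odd order $d=|\Delta_K(-1)|$, where $\Delta_K$ is
the Alexander polynomial~\cite[Chapter~9]{Lickorish}. The count below goes
back to E.~Klassen~\cite{Klassen} for binary dihedral representations. For
the description of metabelian characters as fixed points in higher rank,
see~\cite{BF}.

\begin{corollary}\label{cor:dihedral}
  There are $(d+1)/2$ metabelian characters in $S_0(E_K)$, and each is the
  character of a binary dihedral representation. Every irreducible
  metabelian representation of $G$ is trace--free and conjugate to a
  binary dihedral one.
\end{corollary}
\begin{proof}
  There are $d$ homomorphisms $\lambda\colon\Gamma\to\C^*$. They take
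  values in the unit circle, and only the trivial one satisfies
  $\lambda=\lambda^{-1}$. Hence $X^{\mathrm{ab}}(B_2)$ has $(d+1)/2$
  points. The admissible pair $(\diag(\lambda,\lambda^{-1}),J)$ defines a
  binary dihedral representation $\rho_\lambda$ whose character lies over
  $\lambda+\lambda^{-1}$. Now apply Theorem~\ref{thm:main}(3).

  Let $\rho\in R(E_K)$ be irreducible and metabelian. The abelian group
  $\rho(N)$ contains a non--scalar matrix, since otherwise $\rho$ would be
  abelian. The eigenlines of this matrix are exactly the
  $\rho(N)$-invariant lines. The matrix $\rho(\mu)$ permutes them and
  fixes none, so there are two and it exchanges them. In a suitable basis
  $\rho(N)$ is diagonal and $\rho(\mu)=J$. By Lemma~\ref{lem:pairs}, $\rho$
  is then some $\rho_\lambda$.
\end{proof}

\subsection{Surjectivity}
The next statement was proved in~\cite{NY} for two--bridge knots and
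pretzel knots of type $(p,q,r)$. The more general case is contained
in~\cite{Cornwell}; see also~\cite{Nagasato}.

\begin{corollary}
  If $G$ is generated by at most three meridians, then
  $\hPhi\colon S_0(E_K)\to X(B_2)$ is surjective. This applies to all
  two--bridge knots and all pretzel knots of type $(p,q,r)$.
\end{corollary}
\begin{proof}
  After conjugation one of the meridians is $\mu$, so $\Gamma$ is
  generated by two elements $t_1,t_2$ of $T$. Reducible characters lie in
  the image by Theorem~\ref{thm:main}(3). If $\sigma$ is irreducible, then
  $C=\sigma(t_1t_2)-\sigma(t_2t_1)$ is nonzero, and
  $\tr C=\tr(\sigma(t_1)C)=\tr(\sigma(t_2)C)=0$. The last paragraph of the
  proof of Proposition~\ref{prop:image} now makes $(\sigma,C)$ admissible
  after rescaling. Finally, the standard diagrams of the knots named have
  at most three local maxima, so their groups are generated by at most
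  three meridians.
\end{proof}

\subsection{Cyclic covers and homology spheres}\label{subsec:general}
Now let $K$ be a knot in an integral homology $3$--sphere $\Sigma$. Here
meridians need not generate $G$, and for the first time we use the
following standard fact~\cite[Proposition~1.5.2]{CS}: two
$\SL$-representations of a finitely generated group with the same
character are conjugate if one of them is irreducible.

The $n$--fold cyclic branched cover $B_n$ has group
$(N\rtimes\langle\mu^n\rangle)/\nclosure{\mu^n}$. Again $N$ maps onto it,
and conjugation by $\mu$ induces an automorphism $\tau$ with
$\tau^n=\mathrm{id}$. For $\rho\in R(E_K)$ with $\rho(\mu)^n=\epsilon\I$,
$\epsilon=\pm1$, the map of~\cite{NY} is
$\Phi_n(\rho)(\bar g)=\epsilon^{[g]/n}\rho(g)$. As in
Lemma~\ref{lem:pairs}, formula~\eqref{eq:rho} matches these $\rho$ with the
pairs $(\sigma,C)\in R(B_n)\times\SL$ satisfying~\eqref{eq:pair} and
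$C^n=\pm\I$.

\begin{proposition}
  The image of $\Phi_n$ is the set of $\tau$-equivariant representations
  of $\pi_1(B_n)$, and the set of their characters is $X(B_n)^\tau$.
\end{proposition}
\begin{proof}
  Suppose that $\sigma$ and $C\in\SL$ satisfy~\eqref{eq:pair}. The
  centralizer of $C^n$ contains $C$ and the image of $\sigma$. If
  $C^n\neq\pm\I$, this centralizer is abelian, so we may replace $C$ by
  $\I$. This proves the first assertion.

  Let $\chi_\sigma\in X(B_n)^\tau$. If $\sigma$ is irreducible, it is
  $\tau$-equivariant by the fact just quoted. Otherwise we may take
  $\sigma=\diag(\lambda,\lambda^{-1})$. Then
  $\lambda\circ\tau=\lambda^{\pm1}$, and~\eqref{eq:pair} holds with $C=\I$
  or $C=J$.
\end{proof}

For $n=2$ and the trace--free slice, only the description of the image
has to be modified. Let $q\colon B_2\to\Sigma$ be the projection.

\begin{proposition}
  For a knot in $\Sigma$, parts {\rm(2)} and {\rm(3)} of
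  Theorem~\ref{thm:main} hold unchanged, and
  \[
    \hPhi(S_0(E_K))=X(B_2)^\tau\setminus q^*X^{\mathrm{irr}}(\Sigma).
  \]
\end{proposition}
\begin{proof}
  The group $\pi_1(\Sigma)=G/\nclosure{\mu}$ is the quotient of $N$ by the
  relations $\mu x\mu^{-1}=x$, hence the quotient of $\Gamma$ by the
  relations $\tau a=a$. Since $H_1(\Sigma;\Z)=0$, the map $1-\tau$ is onto
  on $H_1(B_2;\Z)$, and $(1+\tau)(1-\tau)=0$ gives $\tau=-1$ there. So
  Lemma~\ref{lem:abelian} remains true. Therefore the proofs of
  Propositions~\ref{prop:fibers} and~\ref{prop:branch} and of the
  reducible case of Proposition~\ref{prop:image} remain valid. This gives
  (2) and (3).

  Let $\sigma$ be irreducible with $\chi_\sigma\in X(B_2)^\tau$. By the
  fact quoted above, $\sigma$ is determined by $\chi_\sigma$ up to
  conjugation, and some $C\in\SL$ satisfies~\eqref{eq:pair}. By Schur's
  lemma, $C$ is unique up to sign and $C^2=\pm\I$. Thus $\chi_\sigma$ fails
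  to lie in $\hPhi(S_0(E_K))$ exactly when $C^2=\I$, that is, when
  $C=\pm\I$. This means $\sigma\circ\tau=\sigma$, or equivalently that
  $\sigma$ factors through $\pi_1(\Sigma)$.
\end{proof}

The formula for the order of $H_1(B_2;\Z)$ holds for knots in $\Sigma$ as
well, so Corollary~\ref{cor:dihedral} carries over with the same proof.

\begin{thebibliography}{HHK18}

\bibitem[BF11]{BF}
H.~U. Boden and S.~Friedl,
\emph{Metabelian $\mathrm{SL}(n,\C)$ representations of knot groups, II: Fixed points},
Pacific J. Math. \textbf{249} (2011), 1--10.

\bibitem[CS01]{CollinSaveliev}
O.~Collin and N.~Saveliev,
\emph{Equivariant Casson invariants via gauge theory},
J. Reine Angew. Math. \textbf{541} (2001), 143--169.

\bibitem[Cor15]{Cornwell}
C.~R. Cornwell,
\emph{Character varieties of knot complements and branched double-covers via the cord ring},
arXiv:1509.04962.

\bibitem[CS83]{CS}
M.~Culler and P.~B. Shalen,
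\emph{Varieties of group representations and splittings of $3$-manifolds},
Ann. of Math. (2) \textbf{117} (1983), 109--146.

\bibitem[Gol09]{Goldman}
W.~M. Goldman,
\emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces},
Handbook of Teichm\"uller theory, Vol.~II, Eur. Math. Soc., 2009;
arXiv:0901.1404.

\bibitem[HHK15]{HHK}
M.~Hedden, C.~M. Herald and P.~Kirk,
\emph{The pillowcase and traceless representations of knot groups II: a Lagrangian-Floer theory in the pillowcase},
arXiv:1501.00028.

\bibitem[J{\o}r78]{Jorgensen}
T.~J{\o}rgensen,
\emph{Closed geodesics on Riemann surfaces},
Proc. Amer. Math. Soc. \textbf{72} (1978), 140--142.

\bibitem[Kla91]{Klassen}
E.~P. Klassen,
\emph{Representations of knot groups in $\SU$},
Trans. Amer. Math. Soc. \textbf{326} (1991), 795--828.

\bibitem[Lic97]{Lickorish}
W.~B.~R. Lickorish,
\emph{An introduction to knot theory},
Graduate Texts in Mathematics 175, Springer, 1997.

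\bibitem[Lin92]{Lin}
X.-S. Lin,
\emph{A knot invariant via representation spaces},
J. Differential Geom. \textbf{35} (1992), 337--357.

\bibitem[Nag17]{Nagasato}
F.~Nagasato,
\emph{Trace-free characters and abelian knot contact homology I},
arXiv:1708.00851.

\bibitem[NY12]{NY}
F.~Nagasato and Y.~Yamaguchi,
\emph{On the geometry of the slice of trace-free $\SL$-characters of a knot group},
Math. Ann. \textbf{354} (2012), 967--1002; arXiv:0807.0714.

\bibitem[PS15]{PS}
P.~Poudel and N.~Saveliev,
\emph{Link homology and equivariant gauge theory},
arXiv:1502.03116.

\end{thebibliography}
\end{document}
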